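\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\B}{\mathbb B^d}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varnothing}

\begin{document}
\title[Self-dual classes and extreme points]{Self-dual classes and extreme points for functions of positive real part on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jury proved that the positive Schur class $S^+$ on the unit ball is dual, under a Cauchy-Fantappi\`e pairing, to the class $R^+$ of Herglotz transforms of commuting row contractions. We extend this duality to an explicit, strictly increasing chain of positive classes $\W(t)$, $0\le t\le\infty$, which runs from $R^+$ to $S^+$ and satisfies $\W(t)^*=\W(1/t)$. In particular $\W(1)$ is self-dual. We then classify the extreme points of the normalized class $R_0^+$, determine which pure states of the Toeplitz and Cuntz algebras give extreme points of $R_0^+$ and $S_0^+$, and show that the extreme points are dense in both sets. This answers the two problems posed by Jury.
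\end{abstract}
\maketitle

\section{Introduction}
By the classical theorem of Herglotz, the holomorphic functions in the unit disk that have nonnegative real part and are real at the origin are the integrals
\begin{equation}\label{E:disk}
f(z)=\int_{\mathbb T}\frac{1+z\overline\zeta}{1-z\overline\zeta}\,d\mu(\zeta)
\end{equation}
of finite positive measures. One reads off from this formula that the cone of such functions is self-dual for the Cauchy pairing, and that its extreme rays come from point masses. This paper concerns the counterparts of these two facts in the unit ball $\B\subset\mathbb C^d$. We assume throughout that $2\le d<\infty$.

Let $T=(T_1,\dots,T_d)$ be a \emph{row contraction}, that is, $\sum T_jT_j^*\le I$, and put
$$
H(z,T)=2\Big(I-\sum_{j=1}^d z_jT_j\Big)^{-1}-I .
$$
As $\rho$ ranges over the positive functionals on the unital C*-algebra generated by $T$, the functions $\rho(H(z,T))$ form a cone of functions of positive real part. The coordinate functions in $C(\partial\B)$ give the cone $M^+$, which is generated by the kernels
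$$
h_\zeta(z)=\frac{1+\langle z,\zeta\rangle}{1-\langle z,\zeta\rangle},\qquad \zeta\in\partial\B .
$$
The $d$-shift $S$ on the Drury-Arveson space $H^2_d$, which generates the Toeplitz algebra $\mathcal T_d$, gives a cone $R^+$. The generators $V$ of the Cuntz algebra $\mathcal O_d$ give a cone $S^+$. McCarthy and Putinar \cite{MP} identified $S^+$ with the \emph{positive Schur class}, defined by the positivity of the kernel $(f(z)+\overline{f(w)})/(1-\langle z,w\rangle)$, and asked for its dual. Jury introduced $R^+$ and proved the following; the dual $\mathcal C^*$ is defined in Section~\ref{S:classes}.

\begin{thm}[\cite{J10}]\label{T:jury}
$R^{+*}=S^+$ and $S^{+*}=R^+$, and the inclusions $M^+\subset R^+\subset S^+$ are proper.
\end{thm}

Using Zorn's lemma, Jury also showed that some self-dual positive class lies between $R^+$ and $S^+$. He then posed two problems. The first is to exhibit such a class. The second concerns the sets $R_0^+$ and $S_0^+$ of functions normalized by $f(0)=1$. It asks for extreme points other than the $h_\zeta$, for a classification in the case of $R_0^+$, and for the pure states of $\mathcal T_d$ and $\mathcal O_d$ that produce extreme points. We solve both problems.

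For a word $w=i_1\cdots i_n$ let $V^w=V_{i_1}\cdots V_{i_n}$, and let $V^w_{sym}$ be the average of this product over all orderings of the factors. For $0<t<\infty$ let $\W(t)$ consist of the functions
$$
f(z)=\rho(H(z,V))+c,
$$
where $\rho$ is a positive functional on $\mathcal O_d$, $c\ge0$, and
$$
f(0)^2\ \ge\ \rho(I)^2+\frac2t\sum_w\big|\rho(V^w-V^w_{sym})\big|^2 .
$$
The limiting cases are $\W(0)=R^+$ and $\W(\infty)=S^+$. Our main duality result (Theorems~\ref{T:duality} and~\ref{T:strict}) is that these are distinct positive classes and
$$
\W(t)^*=\W(1/t)\qquad\text{for all }0\le t\le\infty .
$$
The duality in Theorem~\ref{T:jury} is the endpoint case, and $\W(1)$ is self-dual.

For extreme points we prove that $f\in R_0^+$ is extreme if and only if either $f=h_\zeta$, or there is no nonzero $g\in M^+$ with $f-g\in R^+$ (Theorem~\ref{T:Rext}). Thus every function in $R^+$ is a function in $M^+$ plus a multiple of a \emph{single} extreme point. Theorems~\ref{T:Rstates} and~\ref{T:Sext} identify the pure states that give extreme points. In Section~\ref{S:poly} we list the polynomials that are extreme in $R_0^+$, attach to each of them an extreme point of $S_0^+$, and deduce that the extreme points are dense in both sets.

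Several earlier results are close to ours. The set $R_0^+$ is a face of the dual unit ball of the norm-closed algebra generated by $S$, and Clou\^atre and Davidson \cite{CD} constructed many extreme points of that ball. The vector states of $\mathcal T_d$ were studied through free outer factors by Aleman, Hartz, McCarthy and Richter \cite{AHMR}, and we use the same factorization. The Szeg\H o condition in Theorem~\ref{T:Sext} is the \emph{quasi-extremity} of Jury \cite{J14} and Jury and Martin \cite{JM}. Hartz \cite{Ha} showed that it characterizes the extreme points of the unit ball of the multiplier algebra, which is a different convex set. In the free setting, large families of Cuntz states were shown to be exposed by Martin and Shamovich \cite{MS}. Finally, the use of a quadratic penalty to obtain a self-dual construction is familiar in convex analysis from the proximal average \cite{BGLW}.

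\section{Positive Classes}\label{S:classes}
Let $O$ be the space of holomorphic functions on $\B$ that are real at the origin, with the topology of locally uniform convergence. Following \cite{J10}, a \emph{positive class} is a closed convex cone in $O$ whose members have nonnegative real part, and which contains the dilates $f_r(z)=f(rz)$, $0\le r\le1$, of each of its members. For $f=\sum c_\alpha z^\alpha$, $g=\sum d_\alpha z^\alpha$ and $0\le r<1$ put
$$
Q_r(f,g)=f(0)\overline{g(0)}+\sum_\alpha c_\alpha\overline{d_\alpha}\,r^{|\alpha|}\frac{\alpha!}{|\alpha|!}.
$$
The series converges absolutely. We write $Q=Q_1$ when $f$ or $g$ is a polynomial. The \emph{dual} of $\mathcal C\subset O$ is
$$
\mathcal C^*=\{g\in O\ |\ \Re Q_r(f,g)\ge0\text{ for all }f\in\mathcal C,\ 0\le r<1\}.
$$
Imaginary constants are carried along in \cite{J10}. We have removed them because $\Re Q_r(i,-i)<0$.

It is convenient to lift everything to \emph{free series} $F=\sum_wF_wx^w$ in noncommuting variables $x_1,\dots,x_d$. Here $w$ runs over the words in $1,\dots,d$, including the empty word $\e$. The series with square summable coefficients form the Fock space $\F$, on which $L_j$ denotes left multiplication by $x_j$. We write $\tilde w$ for the reversed word, and $\tilde F=\sum F_wx^{\tilde w}$, so that $\widetilde{FG}=\tilde G\tilde F$. A series is \emph{symmetric} if $F_w$ does not depend on the order of the letters of $w$. Averaging over rearrangements defines a projection $P$ onto the symmetric series, which is orthogonal in each degree and commutes with reversal. The free polynomials annihilated by $P$ form the commutator ideal $\mathcal J$.

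Substituting $z$ for $x$ identifies the symmetric part of $\F$ isometrically with $H^2_d$. This subspace is invariant under each $L_j^*$, and $S_j$ is the compression of $L_j$ to it \cite{Ar}. A unitary change of the variables $x_j$ preserves products, norms, reversal and symmetry.

\begin{defn}
$\Gamma$ is the cone of all free series $m$ of the form
$$
m_w=\langle T^w\xi,\xi\rangle,
$$
where $T$ is a row contraction and $\xi$ is a vector. When $T=L$ and $\xi=F$ we write $m=\omega_F$.
\end{defn}
Every row contraction dilates to Cuntz isometries \cite{Po89}, so $\Gamma$ is also the set of sequences $\rho(V^w)$ with $\rho$ a positive functional on $\mathcal O_d$. Since $\sum_{|w|=n}T^w(T^w)^*\le I$, we have
\begin{equation}\label{E:bound}
\sum_{|w|=n}|m_w|^2\le m_\e^2\qquad(m\in\Gamma,\ n\ge0).
\end{equation}

For series $m,m'$ with real constant terms, define
$$
f_m(z)=m_\e+2\sum_{w\ne\e}m_wz^w,\qquad
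[m,m']_r=m_\e m'_\e+2\Re\sum_{w\ne\e}r^{|w|}m_w\overline{m'_{\tilde w}},
$$
whenever the sums converge. We drop the subscript when $r=1$. Then $f_m=f_{Pm}$, and each $f\in O$ equals $f_m$ for exactly one symmetric $m$. Moreover
\begin{equation}\label{E:Q}
\tfrac12\Re Q_r(f_m,f_{m'})=[Pm,Pm']_r=[m,m']_r-[m-Pm,m'-Pm']_r .
\end{equation}
If $m$ comes from $(T,\xi)$, then $f_m(z)=\langle H(z,T)\xi,\xi\rangle$. We abbreviate $f_{\omega_F}$ to $\sigma_F$. For $F\in H^2_d$ the series $\omega_F$ is symmetric and $\sigma_F(z)=\langle H(z,S)F,F\rangle$.

Finally, for a free polynomial $p$ put
$$
m[p]=[m,\omega_{\tilde p}]=m_\e\|p\|^2+2\Re\sum_{w\ne\e}m_w\sum_up_{uw}\overline{p_u}.
$$
If $m$ comes from $(V,\xi)$, where $V$ is a \emph{row isometry} ($V_i^*V_j=\delta_{ij}I$), then $m[p]=\|p(V)\xi\|^2$. In particular $\omega_F[p]=\|pF\|^2$.

The next lemma says that $\Gamma$ is self-dual. It is essentially Popescu's theory of positive multi-Toeplitz kernels \cite{Po95,Po09}.

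\begin{lem}\label{L:free}
If $m,m'\in\Gamma$, then $[m,m']_r\ge0$ for all $r<1$. For a series $m$ with $m_\e$ real, the following are equivalent:
\begin{itemize}
\item[(a)] $m\in\Gamma$;
\item[(b)] $[m,m']\ge0$ for every polynomial $m'\in\Gamma$;
\item[(c)] $m[p]\ge0$ for every free polynomial $p$;
\item[(d)] $m$ comes from a row isometry $V$ and a vector $\xi$ such that the vectors $p(V)\xi$ are dense.
\end{itemize}
\end{lem}
\begin{proof}
Let $m$ and $m'$ come from $(T,\xi)$ and $(T',\xi')$. The operator $A=r\sum T_j\otimes T_j'^*$ is $r$ times the product of a contractive row and a contractive column. Also $A^n=r^n\sum_{|w|=n}T^w\otimes(T'^{\tilde w})^*$. Hence
$$
[m,m']_r=\Re\langle(I+A)(I-A)^{-1}\xi\otimes\xi',\xi\otimes\xi'\rangle\ge0 .
$$
Letting $r\to1$ shows that (a) implies (b). The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) are immediate. If (c) holds, polarization gives a semi-inner product on the free polynomials. In it $\langle x^{uw},x^u\rangle=m_w$, and $\langle x^u,x^v\rangle=0$ when neither word is an initial segment of the other. Left multiplications by the $x_j$ therefore induce a row isometry on the completion, and (d) holds with $\xi=1$.
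\end{proof}

By (c) and \eqref{E:bound}, the sets $\{m\in\Gamma\ |\ m_\e\le C\}$ are compact for coefficientwise convergence, and $m\mapsto f_m$ is continuous on them.

By the dilation theorems of Popescu and Arveson, $S^+$ consists of the functions $\langle H(z,T)\xi,\xi\rangle$ with $T$ a row contraction, and $R^+$ consists of those with $T$ a commuting row contraction \cite[Section 3]{J10}. So $S^+=\{f_m\ |\ m\in\Gamma\}$. The corresponding statement for $R^+$ is as follows.

\begin{lem}\label{L:R}
$R^+=\{f_m\ |\ m\in\Gamma,\ m\text{ symmetric}\}$.
\end{lem}
\begin{proof}
A commuting $T$ gives a symmetric $m$. Conversely, let $m\in\Gamma$ be symmetric and take $(V,\xi)$ as in (d). The closure $\mathcal N$ of $\{q(V)\xi\ |\ q\in\mathcal J\}$ is invariant under $V$, is orthogonal to $\xi$, and contains the ranges of the commutators $V_iV_j-V_jV_i$. The compression of $V$ to $\mathcal N^\perp$ is then a commuting row contraction with the same moments.
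\end{proof}

We record a source of examples. Let $U$ be a homogeneous free polynomial of positive degree and norm one, and let $\overline U$ have the conjugate coefficients. For a polynomial $\phi(\lambda)=\sum\phi_k\lambda^k$, comparison of degrees gives
\begin{equation}\label{E:U}
\omega_{\phi(\overline U)}=\sum_{k\ge0}\Big(\sum_i\phi_i\overline{\phi_{i+k}}\Big)U^k .
\end{equation}
Taking $\phi=N^{-1/2}(1+\lambda+\dots+\lambda^{N-1})$ and letting $N\to\infty$, we see that $\sum_{k\ge0}U^k\in\Gamma$.

\section{Constrained Herglotz formulas}\label{S:dual}
We measure the failure of a series to be symmetric by
$$
\Delta(m)=\sqrt2\,\|m-Pm\|\in[0,\infty].
$$
For $m\in\Gamma$ and $0<t<\infty$ put
$$
N_t(m)=\big(m_\e^2+\Delta(m)^2/t\big)^{1/2}.
$$
Put also $N_\infty(m)=m_\e$, and let $N_0(m)$ be $m_\e$ if $m$ is symmetric and $\infty$ otherwise.

\begin{defn}
For $0\le t\le\infty$, the class $\W(t)$ consists of the functions $f=f_m+c$ with $m\in\Gamma$, $c\ge0$ and $f(0)\ge N_t(m)$.
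\end{defn}
This agrees with the definition in the introduction. Since $R^+$ and $S^+$ contain the positive constants, $\W(0)=R^+$ and $\W(\infty)=S^+$.

\begin{prop}
The $\W(t)$ are positive classes. They increase with $t$ and are invariant under unitary changes of variable. Moreover $\bigcap_{t>0}\W(t)=R^+$, and $\bigcup_{t<\infty}\W(t)$ is dense in $S^+$.
\end{prop}
\begin{proof}
The function $N_t$ is sublinear on $\Gamma$, unitarily invariant, and nonincreasing in $t$. It does not increase when $T$ is replaced by $rT$. So $\W(t)$ is a convex cone, closed under dilations, with the stated monotonicity and invariance.

If $f_{m^k}+c_k\in\W(t)$ converge in $O$, then the numbers $m^k_\e$ and $c_k$ are bounded, and we may assume that $m^k\to m\in\Gamma$ and $c_k\to c$. Since $N_t$ is lower semicontinuous, the limit lies in $\W(t)$.

If $f\in\W(t)$ for every $t>0$, its representing series satisfy $\Delta(m)^2\le tf(0)^2$. Any cluster point as $t\to0$ is symmetric, so $f\in R^+$. Finally, let $f\in S^+$, $r<1$ and $\epsilon>0$. By \eqref{E:bound}, $f_r$ has a representing series with $\Delta<\infty$, so $f_r+\epsilon\in\W(t)$ for large $t$.
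\end{proof}

Let $X$ be the real vector space of free polynomials without constant term. For $p\in X$ put
$$
\nu(p)=\min\{s\ge0\ |\ s+p\in\Gamma\}.
$$
This is finite, because Lemma~\ref{L:free}(c) holds for $s+p$ when $s=2\sum|p_w|$. It is sublinear, and by \eqref{E:bound} it vanishes only at $0$. If $A$ is a series without constant term and $\alpha\ge0$, then Lemma~\ref{L:free}(b) gives the criterion
\begin{equation}\label{E:crit}
-[p,A]\le\alpha\,\nu(p)\ \text{ for all }p\in X\quad\Longrightarrow\quad\alpha+A\in\Gamma .
\end{equation}
Note also that every real linear functional on $X$ is $[\,\cdot\,,A]$ for a unique such $A$.

\begin{thm}\label{T:duality}
$\W(t)^*=\W(1/t)$ for every $t\in[0,\infty]$. In particular $\W(1)$ is a self-dual positive class lying between $R^+$ and $S^+$.
\end{thm}
\begin{proof}
Let $f=f_m+c\in\W(t)$ and $g=f_{m'}+c'\in\W(1/t)$. By \eqref{E:Q} and Lemma~\ref{L:free},
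$$
\tfrac12\Re Q_r(f,g)\ge f(0)g(0)-m_\e m'_\e-[m-Pm,m'-Pm']_r .
$$
If $t$ is $0$ or $\infty$ the last term vanishes. Otherwise it is at most $\Delta(m)\Delta(m')$ in modulus, and the Cauchy-Schwarz inequality gives
$$
f(0)g(0)\ge N_t(m)N_{1/t}(m')\ge m_\e m'_\e+\Delta(m)\Delta(m').
$$
Thus $\W(1/t)\subset\W(t)^*$.

Conversely, let $g\in\W(t)^*$. Write $g=\gamma+f_{A^0}$, where $A^0$ is symmetric without constant term. Pairing with the constant $1$ shows that $\gamma\ge0$. For $p\in X$ the function $f_p+N_t(\nu(p)+p)$ belongs to $\W(t)$, provided the second term is finite. Pairing it with $g$ and letting $r\to1$, we get
\begin{equation}\label{E:test}
-[p,A^0]\le\gamma\,N_t(\nu(p)+p).
\end{equation}

If $t=\infty$, then \eqref{E:crit} gives $\gamma+A^0\in\Gamma$, so $g\in\W(0)$. If $t=0$, then \eqref{E:test} says that $-[p,A^0]\le\gamma\nu(p)$ for symmetric $p$. The Hahn-Banach theorem gives a series $A$ with $PA=A^0$ and $-[p,A]\le\gamma\nu(p)$ on all of $X$. So $g=f_{\gamma+A}\in\W(\infty)$.

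Now let $0<t<\infty$, and put $Y=\{q\in X\ |\ Pq=0\}$. On $X\oplus Y$ consider the sublinear functional
$$
\Phi(p,q)=\gamma\big(\nu(p)^2+\Delta(q)^2/t\big)^{1/2}.
$$
By \eqref{E:test}, $\Phi$ dominates the linear functional $(p,p-Pp)\mapsto-[p,A^0]$, defined on the graph of $I-P$. Extend this functional by Hahn-Banach. We obtain series $A$ and $B$ without constant terms, with $PB=0$, such that
\begin{equation}\label{E:HB}
-[p,A]+[q,B]\le\Phi(p,q)\qquad(p\in X,\ q\in Y),
\end{equation}
and such that $-[p,A]+[p-Pp,B]=-[p,A^0]$ for all $p\in X$. The last identity says that $A=A^0+B$. Hence $PA=A^0$ and $\Delta(A)=\Delta(B)$.

Put
\begin{align*}
\alpha&=\sup\{-[p,A]\ |\ p\in X,\ \nu(p)\le1\},\\
\beta&=\sup\{[q,B]\ |\ q\in Y,\ \Delta(q)\le1\}=\Delta(B).
\end{align*}
By \eqref{E:HB} both numbers are finite, and $s\alpha+s'\beta\le\gamma(s^2+s'^2/t)^{1/2}$ for all $s,s'\ge0$. The choice $s=\alpha$, $s'=t\beta$ gives $\alpha^2+t\beta^2\le\gamma^2$. By \eqref{E:crit} the series $m=\alpha+A$ lies in $\Gamma$, and we have just shown that $N_{1/t}(m)\le\gamma$. Therefore $g=f_m+(\gamma-\alpha)\in\W(1/t)$.
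\end{proof}

\begin{thm}\label{T:strict}
If $0\le s<t\le\infty$, then $\W(s)$ is a proper subset of $\W(t)$.
\end{thm}
\begin{proof}
We may assume $0<s<t<\infty$. Let $U=(x_1x_2+x_2x_1)/\sqrt2$. By \eqref{E:U} with $\phi=(1+\lambda)^2$, and the remark following it, the series
$$
m=6+4U+U^2,\qquad m'=\sum_{k\ge0}(-U)^k
$$
lie in $\Gamma$. Since $\|P(U^2)\|^2=\|2z_1^2z_2^2\|^2_{H^2_d}=\frac23$, we have $[Pm,m']=6-8+\frac43<0$. So $Pm\notin\Gamma$. In other words, $a=Pm-6$ satisfies $\nu(a)>6$.

For $0<\tau<\infty$ let $\gamma(\tau)$ be the minimum of $N_\tau(n)$ over all $n\in\Gamma$ with $Pn-n_\e=a$. It is attained by compactness, and $f_a+\gamma\in\W(\tau)$ if and only if $\gamma\ge\gamma(\tau)$. A symmetric competitor $n$ has $N_s(n)\ge\nu(a)$. The competitor $n=(1-\epsilon)(\nu(a)+a)+\epsilon m$ does better when $\epsilon$ is small, since
$$
N_s(n)^2=\big(\nu(a)-\epsilon(\nu(a)-6)\big)^2+\epsilon^2\Delta(m)^2/s<\nu(a)^2 .
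$$
So a minimizer $n$ for $\gamma(s)$ has $0<\Delta(n)<\infty$, and then $\gamma(t)\le N_t(n)<N_s(n)=\gamma(s)$. Thus $f_a+\gamma(t)$ lies in $\W(t)$ but not in $\W(s)$.
\end{proof}

The class $\W(1)$ is defined by a constraint on the representing functional. We do not know whether a self-dual class can be had without such a constraint.
\begin{prob}
Is there a row contraction $T$ for which the functions $\rho(H(z,T))$, with $\rho$ an arbitrary positive functional, form a self-dual class?
\end{prob}

\section{Extreme points}\label{S:ext}
For a free series $F$ and a word $v$, write
$$
F/v=\sum_uF_{uv}x^u .
$$
Then $F=F_\e+\sum_a(F/a)x_a$, and $F/v$ is symmetric whenever $F$ is. The classification of the extreme points of $R_0^+$ rests on the following criterion for a product to be symmetric.

\begin{lem}\label{L:exchange}
Let $G$ and $\Theta$ be free series, with $G$ symmetric. Then $G\Theta$ is symmetric if and only if
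\begin{equation}\label{E:exchange}
G\,(\Theta/abv-\Theta/bav)=\Theta_{av}\,(G/b)-\Theta_{bv}\,(G/a)
\end{equation}
for all letters $a,b$ and all words $v$.
\end{lem}
\begin{proof}
For every word $u$,
$$
(G\Theta)_{uabv}=\sum_{u=u'u''}G_{u'}\Theta_{u''abv}+G_{ua}\Theta_{bv}+\sum_{v=v'v''}G_{uabv'}\Theta_{v''}.
$$
The last sum is unchanged when $a$ and $b$ are exchanged. So \eqref{E:exchange} says precisely that $(G\Theta)_{uabv}=(G\Theta)_{ubav}$ for all $u$. Adjacent transpositions generate all rearrangements.
\end{proof}

Call $G\in\F$ \emph{cyclic} if the multiples $pG$, with $p$ a free polynomial, are dense in $\F$. A cyclic vector has $G_\e\ne0$. We use the inner-outer factorization of \cite{AP,DP}: \emph{every nonzero $F\in\F$ can be written as $F=G\Theta$, where $G$ is cyclic and right multiplication by $\Theta$ is an isometry of $\F$.} The next lemma implies that the cyclic factor of a symmetric vector is symmetric, as is known from \cite{AHMR}.

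\begin{lem}\label{L:cyclic}
Let $G,Y\in\F$, with $G$ cyclic. If the series $\sum_w\langle x^wG,Y\rangle x^w$ is symmetric, then $Y$ is symmetric.
\end{lem}
\begin{proof}
The hypothesis says that $Y\perp qG$ for all $q\in\mathcal J$. Choose polynomials with $p_kG\to1$. For $q\in\mathcal J$ we have $qp_k\in\mathcal J$ and $qp_kG\to q$. So $Y\perp\mathcal J$.
\end{proof}

Recall from \cite[Theorem 5.7]{Ar} that $\mathcal T_d$ contains the compact operators, and that the quotient is $C(\partial\B)$, with $S_j$ mapped to the $j$th coordinate function. So every positive functional on $\mathcal T_d$ is the sum of a normal functional, given by a positive trace class operator, and a positive measure on the sphere.

\begin{prop}\label{P:dichotomy}
Let $F\in H^2_d$ be nonzero, with $F(0)=0$. Then either $\sigma_F-\epsilon\in R^+$ for some $\epsilon>0$, or $\sigma_F\in M^+$.
\end{prop}
\begin{proof}
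Factor $F=G\Theta$ as above. Right multiplication by $\Theta$ is an isometry commuting with $L$, so $\omega_{G\Theta^k}=\omega_F$ for all $k\ge0$. In particular $\omega_G$ is symmetric, and $G$ is symmetric by Lemma~\ref{L:cyclic}. Thus \eqref{E:exchange} holds. Since $F_\e=0$ and $G_\e\ne0$, we have $\Theta_\e=0$. Hence the space
$$
E=\operatorname{span}\{(\Theta_{1v},\dots,\Theta_{dv})\ |\ v\text{ a word}\}\subset\mathbb C^d
$$
is nonzero.

\emph{Case 1: $\dim E\ge2$.} Let $\mathcal B$ be the algebra of series $B$ for which right multiplication by $B$ is bounded on $\F$. It contains $\Theta$ and the polynomials. It is closed under $B\mapsto B/a$, because $Z(B-B_\e)=\sum_aZ(B/a)x_a$ is an orthogonal sum for each $Z\in\F$. By \eqref{E:exchange},
$$
y_a(G/b)-y_b(G/a)\in G\mathcal B\qquad(y\in E,\ 1\le a,b\le d).
$$
For fixed $y\ne0$ the vectors $y_ae_b-y_be_a$ span the hyperplane $\{c\ |\ \sum c_jy_j=0\}$, and two distinct hyperplanes span $\mathbb C^d$. So $G/a=GB_a$ with $B_a\in\mathcal B$, for every $a$. It follows that
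$$
G_\e=G\Big(1-\sum_aB_ax_a\Big).
$$
Multiplying on the left by a free polynomial $p$, we find $\epsilon>0$, independent of $p$, with $\epsilon\|p\|^2\le\|pG\|^2$. By Lemma~\ref{L:free}(c) the symmetric series $\omega_G-\epsilon$ lies in $\Gamma$. Thus $\sigma_F-\epsilon\in R^+$.

\emph{Case 2: $\dim E=1$.} After a unitary change of variables, $E=\mathbb Ce_1$. This means that every word occurring in $\Theta$ begins with $1$. We claim that all the series $G_k=G\Theta^k$ are symmetric.

Since $G$ and $G\Theta$ are fixed by reversal, $G\Theta=\tilde\Theta G$, and so $G_k=\tilde\Theta^kG$. For $k\ge1$, every word occurring in $\tilde\Theta^k$ ends with $1$. Therefore
$$
G_k/j=\tilde\Theta^k(G/j)\qquad(j\ge2).
$$
When $a\ne b$, the series $G/1$ occurs in \eqref{E:exchange} only with a coefficient $\Theta_{jv}$, $j\ge2$, and this coefficient is zero. So multiplying \eqref{E:exchange} on the left by $\tilde\Theta^k$ gives the same identity with $G_k$ in place of $G$. By Lemma~\ref{L:exchange}, if $G_k$ is symmetric then so is $G_{k+1}$. This proves the claim.

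The vectors $G_k\in H^2_d$ all have the same norm, and $G_k$ vanishes to order $k$ at the origin. So $G_k\to0$ weakly. A weak-* cluster point of the corresponding vector functionals on $\mathcal T_d$ annihilates the compact operators, and is thus a measure on the sphere. Since $\sigma_{G_k}=\sigma_F$ for all $k$, this measure represents $\sigma_F$.
\end{proof}

\begin{defn}
A function $f\in R^+$ is \emph{reduced} if there is no nonzero $g\in M^+$ with $f-g\in R^+$.
\end{defn}

\begin{thm}\label{T:Rext}
A function $f\in R_0^+$ is an extreme point if and only if it is reduced or equals $h_\zeta$ for some $\zeta\in\partial\B$. A reduced $f\in R_0^+$ is represented by exactly one state of $\mathcal T_d$, and this is a vector state.
\end{thm}
\begin{proof}
The $h_\zeta$ are extreme even in $S_0^+$ \cite[Section 4]{J10}. If $f$ is extreme and not reduced, then $f$ is a multiple of a function in $M^+$. So $f$ is an extreme point of $M_0^+$, and therefore some $h_\zeta$.

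Now let $f$ be reduced, and let $\rho$ be any state with $f=\rho(H(z,S))$. The part of $\rho$ given by a measure must vanish, so $\rho$ is given by a density operator $D$. Suppose that $D$ has rank at least two. The span of two orthogonal eigenvectors with positive eigenvalues contains a unit vector $F$ with $F(0)=0$. For some $\delta>0$, $D$ dominates $\delta$ times the projection onto $F$, and so $f-\delta\sigma_F\in R^+$. The positive constants belong to $M^+$, so in either case of Proposition~\ref{P:dichotomy} the function $f$ is not reduced. Hence $D$ has rank one.

The states representing $f$ thus form a convex set consisting of pure states. Such a set is a single point $\rho$. If $f=\frac12(f_1+f_2)$ with $f_i\in R_0^+$ represented by $\rho_i$, then $\rho=\frac12(\rho_1+\rho_2)$. So $\rho_1=\rho_2$, and $f$ is extreme.
\end{proof}

\begin{cor}
Every $f\in R^+$ has the form $g+\lambda f_1$, where $g\in M^+$, $\lambda\ge0$ and $f_1$ is an extreme point of $R_0^+$.
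\end{cor}
\begin{proof}
By compactness we can choose $g\in M^+$ with $f-g\in R^+$ and $g(0)$ maximal. Then $f-g$ is zero or reduced.
\end{proof}

The pure states of $\mathcal T_d$ are the point evaluations on the sphere, which give the $h_\zeta$, and the vector states. The latter are dealt with by the next theorem.

\begin{thm}\label{T:Rstates}
Let $F$ be a unit vector in $H^2_d$. Then $\sigma_F$ is an extreme point of $R_0^+$ if and only if
$$
\inf_p\Re\langle pF,F\rangle_{H^2_d}=0,
$$
where $p$ runs over the polynomials in $z$ with $\Re p(S)\ge0$ and $\Re p\ge1$ on $\partial\B$.
\end{thm}
\begin{proof}
If $\sigma_F=h_\zeta$, then comparing linear terms shows that $F$ is fixed by the contraction $\sum\zeta_jS_j$. This is impossible, since that operator raises the order of vanishing at $0$. So by Theorem~\ref{T:Rext} we must show that $\sigma_F$ is reduced if and only if the infimum, say $\delta$, is zero.

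The values $\rho(p(S))$ are determined by the function $\rho(H(z,S))$. So if $g\in M^+$ and $\sigma_F-g\in R^+$, then $\Re\langle pF,F\rangle\ge g(0)$ for every admissible $p$. Hence $\delta=0$ implies that $\sigma_F$ is reduced.

Suppose $\delta>0$. By homogeneity, $\Re\langle pF,F\rangle\ge\delta\min_{\partial\B}\Re p$ whenever $\Re p(S)\ge0$. For such $p$, the functions $\Re\langle pF,F\rangle-\delta\Re p$ form a convex cone of continuous functions on the sphere, none of which is strictly negative. By separation there is a probability measure $\mu$ that gives each of them a nonnegative integral. Thus
$$
\Re p(S)\mapsto\Re\Big(\langle pF,F\rangle-\delta\int p\,d\mu\Big)
$$
is a positive functional on a real unital subspace of $\mathcal T_d$. It extends to a positive functional on $\mathcal T_d$. The extension represents $\sigma_F-g$, where $g\in M^+$ is represented by $\delta\mu$. So $\sigma_F$ is not reduced.
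\end{proof}

We turn to $S_0^+$. The uniqueness statement in the next theorem, for states satisfying \eqref{E:szego}, is due to Jury \cite{J14}. The row contraction $T$ in the proof is the one behind the tight extension of Jury and Martin \cite{JM}. The new point is that \eqref{E:szego} is necessary.

\begin{thm}\label{T:Sext}
Let $\rho$ be a state on $\mathcal O_d$ and let $f=\rho(H(z,V))$. Then $f$ is an extreme point of $S_0^+$ if and only if $\rho$ is pure and
\begin{equation}\label{E:szego}
\inf\{\rho(p(V)^*p(V))\ |\ p\text{ a symmetric free polynomial},\ p_\e=1\}=0 .
\end{equation}
In this case $\rho$ is the only state representing $f$.
\end{thm}
\begin{proof}
We work in the GNS representation of $\rho$, with cyclic vector $\xi$. Let $\K$ be the closure of the vectors $p(V)\xi$ with $p$ symmetric, and let $\K_0$ be the closure of those with $p_\e=0$. Condition \eqref{E:szego} says that $\xi\in\K_0$. For symmetric $p$ we have
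$$
\|p(V)\xi\|^2=\tfrac12\Re Q(f,\sigma_p),
$$
so the Hilbert space $\K$ and the condition \eqref{E:szego} depend only on $f$. If also $p_\e=0$, then $p=\sum x_jp_j$ with $p_j=L_j^*p$ symmetric, and $V_j^*p(V)\xi=p_j(V)\xi$.

Suppose $\xi\in\K_0$. Then $\K=\K_0$ is invariant under each $V_j^*$, and the restrictions are determined by $f$. Hence so are the numbers $\rho(V^u(V^v)^*)=\langle(V^v)^*\xi,(V^u)^*\xi\rangle$, and $\rho$ is the only state representing $f$. Convex decompositions of $f$ then correspond to convex decompositions of $\rho$. So $f$ is extreme if and only if $\rho$ is pure.

Suppose $\xi\notin\K_0$. We show that $f$ is not extreme. Define a row contraction on $\K$ by $T_j=P_{\K_0}V_j|_\K$. Induction on the degree, using $p-p_\e=\sum x_jp_j$, shows that $p(T)\xi=p(V)\xi$ for symmetric $p$. Hence $f=\langle H(z,T)\xi,\xi\rangle$. Let $\eta$ be a unit vector in $\K\ominus\K_0$, so that $T_j^*\eta=0$ and $\langle\xi,\eta\rangle\ne0$. By \cite{Po89} there is a row isometry $W$ on a larger space with $W_j^*|_\K=T_j^*$. The vectors $W^w\eta$ are orthonormal and span a reducing subspace on which $W$ is equivalent to $L$. Splitting $\xi$ accordingly, we get
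$$
f=\sigma_F+f',\qquad F\in\F,\quad F_\e=\langle\xi,\eta\rangle\ne0,\quad f'\in S^+ .
$$

For $n\ge1$ put $F_\pm=\frac12(F\pm Fx_1^n)$. Then $\sigma_{F_+}+\sigma_{F_-}=\sigma_F$. If $f$ were extreme, all these functions would be multiples of $f$, and so $\sigma_{F_+}-\sigma_{F_-}=c_n\sigma_F$ with $|c_n|\le1$. Comparing coefficients of $z_1^n$ gives
$$
\langle x_1^nF,Fx_1^n\rangle+\langle x_1^nFx_1^n,F\rangle=2c_n\langle x_1^nF,F\rangle .
$$
As $n\to\infty$, the right side and the second term on the left tend to $0$. However,
$$
\lim_{n\to\infty}\langle x_1^nF,Fx_1^n\rangle=\sum_{k\ge0}|F_{1^k}|^2\ge|F_\e|^2>0 .
$$
Indeed, it suffices to check the limit for polynomials $F$, and if $1^nu=v1^n$ with $|u|<n$, then $u=v$ is a power of $1$. This contradiction completes the proof.
\end{proof}

\section{Polynomial extreme points}\label{S:poly}
We now make these results concrete. Call a polynomial, free or commutative, \emph{one-dimensional} if it is a polynomial in a single linear form. We will twice use the following observation.
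\begin{quote}
$(*)$ If $G$ is a symmetric free polynomial, $y\in\mathbb C^d$ is nonzero, and $y_a(G/b)=y_b(G/a)$ for all $a,b$, then $G$ is a polynomial in $\ell=\sum y_ax_a$.
\end{quote}
Indeed, the hypothesis gives $G=G_\e+G'\ell$ for some $G'$. In coordinates in which $\ell$ is a multiple of $x_1$, every nonempty word in $G$ ends with $1$. By symmetry, no other letter can occur.

\begin{lem}\label{L:irred}
If a symmetric free polynomial is a product $qq'$ of two nonconstant free polynomials, then it is one-dimensional.
\end{lem}
\begin{proof}
Choose a word $w$ of length $\deg q'$ with $q'_w\ne0$. Then
$$
(qq')/w=q'_w\,q+\sum_{w=vv',\ v\ne\e}q'_{v'}\,(q/v).
$$
The sum on the right is a linear operator applied to $q$. This operator lowers degrees and preserves symmetry. The left side is symmetric, so a finite Neumann series shows that $q$ is symmetric. By reversal, $q'$ is symmetric too.

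Apply Lemma~\ref{L:exchange} with $G=q$ and $\Theta=q'$. The left side of \eqref{E:exchange} vanishes. By $(*)$, $q$ is a polynomial in $\sum_aq'_{av}x_a$ whenever this linear form is nonzero. As $q$ is nonconstant, all these forms are proportional, and we may assume they are multiples of $x_1$. Then every nonempty word in $q'$ begins with $1$. So $q$ and $q'$ are both polynomials in $x_1$.
\end{proof}

\begin{lem}\label{L:minimal}
Let $G$ be a symmetric free polynomial which is not one-dimensional. Suppose $G(V)\xi=0$ for a row isometry $V$ and a vector $\xi\ne0$. Then $q(V)\xi\ne0$ for every nonzero free polynomial $q$ with $\deg q<\deg G$.
\end{lem}
\begin{proof}
Let $\mathcal I=\{q\ |\ q(V)\xi=0\}$, and let $q_0$ be a nonzero element of $\mathcal I$ of least degree. It is nonconstant. Since the $V_j$ are isometries with orthogonal ranges, $\sum x_jq_j\in\mathcal I$ implies that each $q_j\in\mathcal I$. In particular $q_0$ has a nonzero constant term. Every nonzero $q\in\mathcal I$ can therefore be written as $cq_0+\sum x_jq_j$, with $q_j\in\mathcal I$ of degree less than $\deg q$. By induction, every element of $\mathcal I$ is a left multiple of $q_0$. Lemma~\ref{L:irred} now shows that $\deg q_0=\deg G$.
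\end{proof}

The next lemma is a symmetric form of Popescu's Fej\'er-Riesz theorem \cite{Po95}.

\begin{lem}\label{L:FR}
Every nonzero polynomial $g\in R^+$ equals $\sigma_G$ for a cyclic symmetric free polynomial $G$.
\end{lem}
\begin{proof}
Write $g=f_m$ with $m\in\Gamma$ a symmetric polynomial, and take $(V,\xi)$ as in Lemma~\ref{L:free}(d). If $|w|>\deg m$, then $\langle V^u\xi,(V^w)^*\xi\rangle=m_{wu}=0$ for all $u$, so $(V^w)^*\xi=0$. Hence $\xi$ is orthogonal to the Cuntz summand in the Wold decomposition of $V$ \cite{Po89}. Since $\xi$ is cyclic, that summand is absent and $\bigcap\ker V_j^*$ has dimension one. So $V$ is equivalent to $L$, and $\xi$ corresponds to a cyclic polynomial $G$. It is symmetric by Lemma~\ref{L:cyclic}.
\end{proof}

\begin{thm}\label{T:poly}
A polynomial $g\in R_0^+$ is an extreme point of $R_0^+$ if and only if it is not one-dimensional and $g-\epsilon\notin R^+$ for every $\epsilon>0$. In this case there is exactly one $f\in S_0^+$ with $\Re Q(f,g)=0$, and $f$ is an extreme point of $S_0^+$.
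\end{thm}
\begin{proof}
A one-dimensional $g$ belongs to $M^+$, by \eqref{E:disk}. So if either condition fails, $g$ is not reduced, and by Theorem~\ref{T:Rext} it is not extreme.

Suppose both conditions hold. Write $g=\sigma_G$ as in Lemma~\ref{L:FR}, and put $n=\deg G$. By \eqref{E:U}, $G$ is not one-dimensional. For $m\in\Gamma$, \eqref{E:Q} gives
$$
\tfrac12\Re Q(f_m,g)=[m,\omega_G]=m[G]\ge0 .
$$
Since $g-\epsilon\notin R^+=S^{+*}$, the infimum of $\Re Q(\cdot,g)$ on $S_0^+$ is less than $2\epsilon$, for every $\epsilon>0$. By compactness there is $m\in\Gamma$ with $m_\e=1$ and $m[G]=0$. Let $(V,\xi)$ be a row isometry and vector giving $m$, so that $G(V)\xi=0$.

We first show that $m$ is unique. Let $m'$ be another such series. By Lemma~\ref{L:minimal}, the forms $m[\cdot]$ and $m'[\cdot]$ are positive definite on the polynomials of degree less than $n$. Choose $\lambda>0$ so that the form of $m''=m-\lambda m'$ is positive semidefinite but singular on this space. Since $G_\e\ne0$, a polynomial $p$ of degree at least $n$ can be written as $cG+\sum x_jp_j$ with $\deg p_j<\deg p$. Then $m[p]=\sum m[p_j]$, and likewise for $m'$. By induction, $m''[p]\ge0$ for all $p$, so $m''\in\Gamma$. Now $m''[\cdot]$ vanishes at $G$ and at a nonzero polynomial of smaller degree. Lemma~\ref{L:minimal} forces $m''=0$, and so $m=m'$. Thus $f=f_m$ is the unique minimizer of $\Re Q(\cdot,g)$ on $S_0^+$, and in particular it is extreme.

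It remains to show that $g$ is extreme. Let $g=g_1+g_2$ with $g_i\in R^+$, and write $g_1=f_{m^1}$ with $m^1\in\Gamma$ symmetric. Then $0\le m^1[p]\le\|pG\|^2$ for all $p$. Since $G$ is cyclic, there is a positive contraction $D$ on $\F$ with $m^1[p]=\langle DpG,pG\rangle$. By polarization,
$$
L_i^*DL_j=\delta_{ij}D,\qquad m^1_w=\langle x^wG,DG\rangle .
$$
The second identity and Lemma~\ref{L:cyclic} show that $DG$ is symmetric. Write $D1=c+\Theta$, where $\Theta\in\F$ and $\Theta_\e=0$. The first identity shows that
$$
Dp=cp+p\Theta+\sum_w\overline{\Theta_w}\,(p/w)
$$
for every polynomial $p$. Taking $p=G$, we see that $G\Theta$ is symmetric.

Suppose $\Theta\ne0$, and choose $v$ with $y=(\Theta_{1v},\dots,\Theta_{dv})\ne0$. Fix $a,b$ and put $q=y_a(G/b)-y_b(G/a)$. This is a symmetric polynomial of degree less than $n$. Reversing \eqref{E:exchange}, we get $q=BG$ for some $B\in\F$. Let $B_k$ be the part of $B$ of degree at most $k$. Then $q-B_kG=(B-B_k)G$ has terms only in the degrees $k+1,\dots,k+n$. A homogeneous polynomial $p$ satisfies $\|p(V)\xi\|=\|p\|$, and $G(V)\xi=0$. Therefore
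$$
\|q(V)\xi\|=\|(q-B_kG)(V)\xi\|\le\sqrt n\,\|(B-B_k)G\|\to0 .
$$
By Lemma~\ref{L:minimal}, $q=0$. This holds for all $a,b$, so $G$ is one-dimensional by $(*)$, a contradiction. Hence $\Theta=0$, $D=cI$ and $g_1=cg$.
\end{proof}

For example, let $u$ be a homogeneous polynomial of norm one in $H^2_d$ which is not a constant multiple of a power of a linear form, such as $u=\sqrt2\,z_1z_2$. Applying \eqref{E:U} and the remark after it to the symmetric lift of $u$, we get
$$
1-u\in R_0^+,\qquad\frac{1+u}{1-u}\in S_0^+ .
$$
The pairing of these two functions is $2-2\|u\|^2=0$. By Theorem~\ref{T:poly}, the first is an extreme point of $R_0^+$ and the second is an extreme point of $S_0^+$. The state representing the second function is a sub-Cuntz state, and in this example its uniqueness and purity also follow from work of Kawamura \cite{Ka}.

In the disk the extreme points form a circle. Our last result shows how different the situation is in the ball.

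\begin{thm}
The extreme points of $R_0^+$ are dense in $R_0^+$, and the extreme points of $S_0^+$ are dense in $S_0^+$.
\end{thm}
\begin{proof}
Both sets are compact, so in them coefficientwise convergence is the same as convergence in $O$. We will use the fact that $\epsilon+sp\in R^+$ whenever $\epsilon>0$, $p$ is a polynomial with $p(0)=0$, and $|s|$ is small. This is the finiteness of $\nu$.

Taking Fej\'er means, we see that the polynomials $p\in R_0^+$ with $p-\epsilon\in R^+$ for some $\epsilon>0$ are dense in $R_0^+$. Fix such a $p$, let $n>\deg p+1$, and put $u=z_1^{n-1}z_2$. There is a largest $s$ with $g=p+su\in R^+$, and $s>0$. By maximality, $g-\epsilon'\notin R^+$ for every $\epsilon'>0$. The leading term of $g$ shows that $g$ is not one-dimensional. So $g$ is extreme, by Theorem~\ref{T:poly}, and $g\to p$ as $n\to\infty$.

For $S_0^+$, fix $N\ge1$ and let $\tau f$ denote the Taylor polynomial of $f$ of degree $N$. The compact convex set $C=\tau(S_0^+)$ lies in the affine space of polynomials of degree at most $N$ with constant term $1$, and it contains $1$ in its interior. So it suffices to show that every interior point $p_0$ of $C$ equals $\tau f$ for an extreme point $f$. Put $u=z_1^Nz_2$ and
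$$
\psi(p)=\max\{\Re Q(f,u)\ |\ f\in S_0^+,\ \tau f=p\}\qquad(p\in C).
$$
This function is concave, so it has an affine majorant that touches it at $p_0$. The majorant has the form $p\mapsto\Re Q(p,q)$ for a polynomial $q\in O$ of degree at most $N$. Put $g=q-u$. Then $\Re Q(\cdot,g)\ge0$ on $S_0^+$, so $g\in S^{+*}=R^+$.

Let $f$ attain the maximum in the definition of $\psi(p_0)$. Then $\Re Q(f,g)=0$, and hence $g-\epsilon\notin R^+$ for every $\epsilon>0$. As $g$ is not one-dimensional, Theorem~\ref{T:poly} applies to $g/g(0)$ and shows that $f$ is extreme.
\end{proof}

\end{document}
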